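\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tS}{\mathsf{S}}\newcommand{\tT}{\mathsf{T}}\newcommand{\tH}{\mathsf{H}}
\newcommand{\tP}{\mathsf{P}}\newcommand{\tD}{\mathsf{D}}\newcommand{\tU}{\mathsf{U}}
\newcommand{\tB}{\mathsf{B}}

\title{Uniqueness for the Hard-Core Model on $\Z^2$ up to Activity $2.7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hard-core model on $\Z^2$ is expected to pass from uniqueness to non-uniqueness at an activity $\lambda_c(\Z^2)\approx3.796$. Vera, Vigoda and Yang proved $\lambda_c(\Z^2)>2.48$, and Sinclair, Srivastava, \v{S}tefankovi\v{c} and Yin raised the bound to $2.538$. Both results rest on large computations on Weitz's tree of self-avoiding walks. We prove strong spatial mixing, and hence uniqueness, for every $\lambda\le2.7$. We use a recurrence that removes a whole square of the lattice at a time. It exposes quantities that are common to different branches of the computation, which a worst-case analysis of the tree treats as unrelated. The proof uses nine types of local environment, and all of its numerical data are printed in the paper.
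\end{abstract}

\section{Introduction}

In the hard-core model on a finite graph with activity $\lambda>0$, an independent set $I$ has probability $\lambda^{|I|}/Z$, where the normalizing constant $Z$ is the partition function. On $\Z^2$ there is one infinite-volume Gibbs measure when $\lambda$ is small, and there are several when $\lambda$ is large. We write $\lambda_c(\Z^2)$ for the infimum of the activities with more than one Gibbs measure. Series expansions predict $\lambda_c(\Z^2)\approx3.796$ \cite{BET}, and Blanca et al.\ \cite{BCGRT} proved non-uniqueness for $\lambda>5.3506$. This paper concerns the lower bound.

Weitz \cite{Weitz} expressed the marginal of a vertex as the marginal at the root of a tree of self-avoiding walks. He deduced strong spatial mixing (SSM) on $\Z^2$ for $\lambda<27/16$. Restrepo et al.\ \cite{RSTVY} classified the nodes of this tree into finitely many types, chose a potential function for each type, and reached $2.388$. Vera, Vigoda and Yang \cite{VVY} found piecewise linear potentials by linear programming and reached $2.48$. They also showed that SSM on the tree fails for $\lambda>3.4$, and already for $\lambda>3$ if all vertices order their neighbors in the same way. Sinclair et al.\ \cite{SSSY} bounded the growth rate of a suitable tree by computer and obtained SSM for $\lambda<2.538$. To our knowledge this is the best previous bound; Chen, Shao and Shi \cite{CSS} recently proved zero-freeness in the same range.

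\begin{theorem}\label{thm:main}
For every $0<\lambda\le2.7$, SSM holds for the hard-core model on $\Z^2$. In particular the Gibbs measure is unique, and $\lambda_c(\Z^2)\ge2.7$.
\end{theorem}

\begin{theorem}\label{thm:fptas}
For every fixed $0<\lambda\le2.7$, there is an $\mathsf{FPTAS}$ for the partition function of the subgraph induced by a given finite set $V\subset\Z^2$.
\end{theorem}

We follow \cite{RSTVY,VVY} in using types and type-dependent potentials, and our recurrences come from Weitz's telescoping of partition functions. The new ingredient is consistency between branches. A $4$-cycle is traversed in both directions in Weitz's tree. If the vertices are removed in a suitable order, the two traversals lead to \emph{identical} subproblems. An environment that helps one traversal to carry influence then tends to hinder the other. We exploit this for two adjacent squares at once. We also use the simpler fact that a deleted site is missing from every branch.

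Section~\ref{sec:prelim} defines SSM. Section~\ref{sec:mp} presents the recurrences, the types and the contraction lemma. That lemma is proved in Section~\ref{sec:verify}, and the theorems are deduced from it in Section~\ref{sec:ssm}.

\section{Preliminaries}\label{sec:prelim}

For finite $V\subset\Z^2$, let $Z(V)$ be the partition function of the subgraph induced by $V$. For a feasible configuration $\sigma$ on a subset of $V$, let $p_v(\sigma)$ be the conditional probability that $v$ is unoccupied.

\begin{definition}
SSM holds on $\Z^2$ at activity $\lambda$ if there are $C_0<\infty$ and $\gamma_0<1$ with the following property. For every finite $V$, every $v\in V$, and any two feasible configurations $\sigma_1,\sigma_2$ on the same subset of $V$,
\[
|p_v(\sigma_1)-p_v(\sigma_2)|\le C_0\gamma_0^{\,d},
\]
where $d$ is the distance in $\Z^2$ from $v$ to the set on which $\sigma_1$ and $\sigma_2$ differ.
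\end{definition}

SSM implies uniqueness of the Gibbs measure. Conditioning on $\sigma$ amounts to deleting the fixed sites and the neighbors of the occupied ones, so it suffices to compare two vertex sets that agree near $v$.

We use one external result: for $\lambda<27/16$, SSM holds and an $\mathsf{FPTAS}$ exists on all graphs of maximum degree at most $4$ \cite{Weitz}. Thus we assume from now on that
\[
1\le\lambda\le\Lambda:=2.7 .
\]
Logarithms are natural, and $L=\log(1+\Lambda)$.

\section{Message Passing on Squares}\label{sec:mp}

\subsection{The recurrences}

A \emph{fork} $F$ is a finite set $V\subset\Z^2$ together with a choice of lattice coordinates, possibly rotated or reflected, whose origin is not in $V$. A site is \emph{present} if it lies in $V$, and \emph{absent} otherwise. Put
\[
a=(1,0),\quad b=(0,1),\quad c=(1,1),\quad g=(2,0),\quad h=(2,1).
\]
The sites $a,b$ are the \emph{arms} of the fork, and its \emph{value} is
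\[
R=\frac{Z(V)}{Z(V\setminus\{a,b\})}-1 .
\]
So $R=0$ exactly when both arms are absent. Let $V'=V\setminus\{a,b,c\}$ and $V''=V'\setminus\{g,h\}$. We derive six forks from $F$.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
fork&origin&vertex set&its site $(i,j)$ is the following site of $F$\\\hline\hline
$F_a$&$a$&$V'$&$(j+1,-i)$\\
$F_b$&$b$&$V\setminus\{b,c\}$&$(-i,j+1)$\\
$F_c$&$c$&$V'$&$(i+1,j+1)$\\
$F_g$&$g$&$V''$&$(j+2,-i)$\\
$F_h$&$h$&$V''$&$(i+2,j+1)$\\
$F_2$&$c$&$V'\setminus\{h\}$&$(i+1,j+1)$\\\hline
\end{tabular}
\end{center}
Let $R_s$ be the value of $F_s$. For $s\in\{a,b,c,g,h\}$ put $z_s=\lambda/(1+R_s)$ if $s\in V$, and $z_s=0$ otherwise.

\begin{lemma}\label{lem:rec}
Every fork satisfies
\begin{equation}\label{eq:square}
R=\frac{u}{1+z_c},\qquad u=(1+z_a)(1+z_b)-1 .
\end{equation}
If $(1,-1)$ is absent, then also
\begin{equation}\label{eq:shared}
R_a=\frac{z_g}{1+z_h},\qquad 1+R_c=(1+R_1)(1+R_2),\qquad\text{where }R_1=\frac{z_h}{1+z_g}.
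\end{equation}
\end{lemma}

\begin{proof}
Splitting on the state of $c$ gives
\[
Z(V)=Z(V\setminus\{c\})+z_cZ(V'),\qquad Z(V\setminus\{a,b\})=(1+z_c)Z(V').
\]
Removing $b$ and then $a$ gives $Z(V\setminus\{c\})=(1+z_b)(1+z_a)Z(V')$. This proves \eqref{eq:square}.

Since $g$ and $h$ are adjacent, $Z(V')=(1+z_g+z_h)Z(V'')$. Also $Z(V'\setminus\{g\})=(1+z_h)Z(V'')$ and $Z(V'\setminus\{h\})=(1+z_g)Z(V'')$. The only arm of $F_a$ that can be present is $g$, which gives the formula for $R_a$. The arms of $F_c$ are $h$ and $(1,2)$, and removing them in this order gives the formula for $R_c$.
\end{proof}

Equation \eqref{eq:square} is the familiar recurrence for a tree of squares, and here it is exact. The point of \eqref{eq:shared} is that the same two numbers $z_g,z_h$ enter both $R_a$ and $R_c$.

\subsection{Types}

In every type, the sites $(0,-1)$ and $(-1,0)$ are absent. Table~\ref{tab:types} lists the further conditions, and two constants for each type. We call the side of $a$ \emph{exposed} if $(0,-2)$ is absent while $(0,-3)$ and $(-1,-3)$ are present. Exposure of the side of $b$ is defined by exchanging the two coordinates.

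\begin{table}[ht]\centering\small
\begin{tabular}{|c|l|l|c|c|}\hline
type&absent sites&other conditions&$\alpha$&$\beta$\\\hline\hline
$\tS_j$&$(-1,-2),(-2,-1)$&exactly $j\in\{0,1,2\}$ sides exposed&$1.778+0.05j$&$0.4$\\
$\tT$&$(0,-2),(1,-1)$&$a$ present; $(2,-1)$ or $(0,-3)$ absent&$1.465$&$0.1$\\
$\tH$&$(0,-2),(1,-1),(2,-2)$&$a$ present; $(2,-1)$ present, or&$1.33$&$0$\\
&&\quad$(3,-1)$ absent, or $(3,-2)$ absent&&\\
$\tP$&$(0,-2),(1,-1),(1,-2),(2,0)$&$a$ present&$0.88$&$-0.08$\\
$\tD$&$a,(0,-2)$&&$1.049$&$0.5$\\
$\tU$&$a,(0,-2),(-2,-1)$&$(-2,0)$ present&$0.992$&$0.5$\\
$\tB$&$a,(0,-2),(1,-1)$&$(1,1)$ or $(2,1)$ absent&$0.893$&$0.365$\\\hline
\end{tabular}
\caption{The types and their constants.}\label{tab:types}
\end{table}

For types $\tT$ and $\tH$, the \emph{children} of a fork are $F_g,F_h,F_2,F_b$, and we compute its value from \eqref{eq:shared} and \eqref{eq:square}. For the other types, the children are $F_a,F_b,F_c$ and we use \eqref{eq:square} alone. A fork may satisfy the conditions of several types. We always give a child the type named in the next lemma.

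\begin{lemma}\label{lem:types}
\begin{enumerate}
\item For type $\tS_j$: $F_a$ has type $\tD$ if $(1,-1)$ is absent. Otherwise it has type $\tT$ if the side of $a$ is exposed, and type $\tH$ if it is not. The symmetric statement holds for $F_b$. The fork $F_c$ has type $\tS_k$, where $k$ is at most the number of absent sites among $(1,-1),(-1,1)$.
\item For all other types: $F_b$ has type $\tD$ if $(-1,1)$ is absent. Otherwise it has type $\tH$ when $F$ has type $\tU$, and type $\tT$ in the remaining cases.
\item For types $\tD,\tU$: $F_c$ has type $\tS_0$ or $\tS_1$, and $\tS_1$ requires $(-1,1)$ to be absent. For type $\tB$: $c$ is absent or $F_c$ has type $\tD$. For type $\tP$: $R_a=0$, and $F_c$ has type $\tT$ or $\tD$.
\item For type $\tT$: if $(2,-1)$ is present, then $F_g$ has type $\tH$ and $F_h$ has type $\tS_0$. Otherwise $F_g$ has type $\tD$ and $F_h$ has type $\tS_0$ or $\tS_1$.
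\item For type $\tH$: $F_h$ has type $\tS_0$, and $F_g$ has type $\tP$ or $\tB$ according as $(2,-1)$ is present or absent.
\item For types $\tT,\tH$: $F_2$ has type $\tU$ if $(-1,1)$ is present, and type $\tD$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
In each of the six derived forks, $(0,-1)$ and $(-1,0)$ are the old origin or sites that have just been removed. The other conditions are read off from the following correspondence, and from its mirror image for $F_b$.
\begin{center}\small
\begin{tabular}{|c|cccccccc|}\hline
site of child&$(1,0)$&$(1,-1)$&$(0,-2)$&$(0,-3)$&$(2,-1)$&$(2,-2)$&$(3,-1)$&$(3,-2)$\\\hline
$F_a$&$(1,-1)$&$(0,-1)$&$(-1,0)$&$(-2,0)$&$(0,-2)$&$(-1,-2)$&$(0,-3)$&$(-1,-3)$\\
$F_g$&$(2,-1)$&$(1,-1)$&$(0,0)$&$(-1,0)$&$(1,-2)$&$(0,-2)$&$(1,-3)$&$(0,-3)$\\\hline
\end{tabular}
\end{center}
This gives all claims about $F_a$ and $F_b$, and the claims about $F_g$ in item 4. For item 5, the sites $(2,0),(1,-2),(1,1),(2,1)$ of $F_g$ are the sites $(2,-2),(0,-1),(3,-1),(3,-2)$ of $F$.

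In $F_c$ and $F_2$, the sites $(-1,-2),(-2,-1)$ are the absent sites $(0,-1),(-1,0)$ of $F$. The sites $(0,-2),(-2,0),(-1,-3)$ are $(1,-1),(-1,1),(0,-2)$. The sites $(1,0),(1,-1),(0,-3)$ are $(2,1),(2,0),(1,-2)$. This gives the claims about $F_c$ and $F_2$.

In $F_h$, the sites $(-1,-2),(-2,-1),(-3,-1)$ are the absent sites $(1,-1),(0,0),(-1,0)$ of $F$. So $F_h$ has type $\tS_0$ or $\tS_1$. Its side of $a$ can be exposed only if, in $F$, the site $(2,-1)$ is absent and $(2,-2)$ is present.
\end{proof}

\subsection{Contraction principle}

A number $R$ is \emph{admissible} for a fork if $R=0$ when both arms are absent, and otherwise
\[
\tfrac1{20}\le R\le12.69,\qquad R\le2.7\ \text{ for types }\tD,\tU,\tB,\qquad R\ge\tfrac12\ \text{ for type }\tP .
\]
For a present site we have $\lambda/(1+\lambda)^2\le z_s\le\lambda$, and $z_a=\lambda$ in type $\tP$. So \eqref{eq:square} shows that true values are admissible. The same argument shows that the recurrences preserve admissibility, where the bound $R\le12.69$ for children gives $z_s\geq\lambda/13.69$ and hence $R\ge\lambda/(13.69(1+\lambda))$ in general. To keep the lower bound $1/20$, we will only use inputs that also satisfy $R\le(1+\lambda)^2-1$. This condition holds for true values and is preserved by the recurrences, and we include it in the definition of admissibility.

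Now let the values of the children be differentiable functions of a parameter $\theta$, and compute the value of the parent from them. For any of these forks, write
\[
\chi=\Bigl|\frac{d\log(1+R)}{d\theta}\Bigr|,\qquad X=\Bigl|\frac{d\log R}{d\theta}\Bigr|\quad(R>0).
\]

\begin{lemma}\label{lem:con}
Let $1\le\lambda\le2.7$, and let $F$ be a fork of one of the nine types, with at least one arm present. Suppose that the children have admissible values, and that each child with $R>0$ satisfies $X\le\alpha-\beta\log R$ with the constants of its type. Then $F$ satisfies
\[
X+\beta\log R\le\alpha-10^{-4}
\]
with the constants of its own type.
\end{lemma}

\section{Verifying the Contraction Condition}\label{sec:verify}

This section proves Lemma~\ref{lem:con}.

\subsection{Reduction to $\lambda=2.7$}\label{sec:reduce}

Put $y_s=\log(1+z_s)$ and $n_s=\chi_sz_s/(1+z_s)$. An absent site has $y_s=n_s=0$. Differentiating \eqref{eq:square} gives
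\begin{equation}\label{eq:X}
X\le X^*:=\Bigl(1+\frac1u\Bigr)(n_a+n_b)+n_c
=\Bigl(1-\frac{z_b}u\Bigr)\chi_a+\Bigl(1-\frac{z_a}u\Bigr)\chi_b+\frac{z_c}{1+z_c}\chi_c .
\end{equation}
Hold the pairs $(R_s,\chi_s)$ fixed and increase $\lambda$. The $z_s$ then grow by a common factor, so neither $R$ nor $X^*$ decreases. Hence, when $\beta\ge0$, we may put $\lambda=\Lambda$ in bounding $X^*+\beta\log R$. The formulas for $R_a$ and $R_1$ in \eqref{eq:shared} are instances of \eqref{eq:square} with one arm absent, so the same applies to each of them separately. Type $\tP$, which has $\beta<0$, will need an extra step.

With $\lambda=\Lambda$, a child with constants $(\alpha,\beta)$ and $z_s=z>0$ satisfies $\chi_s\le\chi(z)$ and $n_s\le n(z)$, where
\begin{equation}\label{eq:curve}
\chi(z)=\Bigl(1-\frac z\Lambda\Bigr)\Bigl(\alpha-\beta\log\Bigl(\frac\Lambda z-1\Bigr)\Bigr),\qquad n(z)=\frac{z\,\chi(z)}{1+z},\qquad\chi(\Lambda)=0 .
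\end{equation}
Write $y=\log(1+z)$. Admissibility gives $0.18\le y\le L$, with $y\ge0.54$ for types $\tD,\tU,\tB$ and $z\le1.8$ for type $\tP$.

We abbreviate $\tS_0$ to $\tS$. Since $(1-z/\Lambda)z/(1+z)\le0.316$, passing from $\tS$ to $\tS_k$ raises $n(z)$ by at most $0.016k$. It raises $\chi(z)$ by at most $0.05k$.

\subsection{Numerical bounds}

For a type $t$, define the following maxima over the admissible $z$:
\begin{align*}
N_t(e)&=\max\{0,\ \max(n-ey)\},&J_t(m,\kappa)&=\max\bigl[\chi+m\log z+\kappa(n-0.6y)\bigr],\\
M_t(m)&=\max(\chi+m\log z),&J'_t(m,\kappa)&=\max\bigl[n-my+\kappa(\chi+0.6\log z)\bigr].
\end{align*}
Tables~\ref{tab:N} and~\ref{tab:M} give upper bounds on those that we need, with the approximate maximizer $z$ in parentheses.

\begin{table}[ht]\centering\small
\begin{tabular}{|c|ccccccc|}\hline
$e$&$0.6$&$0.32$&$0.19$&$0.07$&$-0.05$&$-0.16$&$-0.35$\\\hline\hline
$N_\tH(e)$&.1219&.2378&.3054&.3757&.4536&.5316&.6814\\
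&(.41)&(.63)&(.74)&(.85)&(.97)&(1.09)&(1.31)\\\hline
$N_\tT(e)$&.1147&.2452&.3199&.3966&.4805&.5635&.7201\\
&(.48)&(.72)&(.84)&(.95)&(1.07)&(1.18)&(1.38)\\\hline
\end{tabular}
\caption{Lines lying above the curves $(y,n)$ of types $\tH$ and $\tT$.}\label{tab:N}
\end{table}

\begin{table}[ht]\centering\small
\begin{tabular}{|ll|ll|ll|}\hline
$N_\tS(.4)$&.2174 (.92)&$M_\tH(.5)$&.8375 (1.02)&$J_\tH(.8,.55)$&.8474 (1.14)\\
$N_\tS(.5)$&.1544 (.83)&$M_\tH(.8)$&.9180 (1.62)&$J_\tH(.8,.8)$&.8404 (1.04)\\
$N_\tS(.6)$&.0964 (.74)&$M_\tT(.365)$&.8921 (.90)&$J_\tD(.8,.55)$&.7609 (1.84)\\
$N_\tS(.8)$&0&$M_\tT(.5)$&.8939 (1.13)&$J_\tB(.6,.65)$&.4985 (1.67)\\
$N_\tD(.365)$&0&$M_\tD(.365)$&.6809 (1.74)&$J_\tP(.6,.65)$&.5022 (.91)\\
$N_\tD(0)$&.3103 (1.56)&$M_\tD(.5)$&.7604 (1.86)&$J'_\tS(.8,.55)$&.4808 (.99)\\
$N_\tD(-.35)$&.6605 (1.87)&$M_\tD(.8)$&.9659 (2.10)&$J'_\tS(.8,.8)$&.7302 (1.07)\\
$N_\tB(.6)$&0&$M_\tB(.6)$&.7469 (2.02)&$J'_\tS(.6,.65)$&.7246 (1.11)\\
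$N_\tP(.6)$&.0651&$M_\tP(.6)$&.7251&&\\
&&$M_\tU(.33)$&.6413 (1.74)&&\\
&&$M_\tS(.6)$&1.0737 (1.46)&&\\\hline
\end{tabular}
\caption{Further upper bounds. For $N_\tP$ and $M_\tP$ we used the larger curve with constants $(1.084,0)$, which is allowed because $0.88+0.08\log12.69<1.084$.}\label{tab:M}
\end{table}

Each entry is a concave maximization in one variable, so a local check certifies it. To see this, put $x=z/\Lambda$ and $\xi=\alpha-\beta\log(1/x-1)$. For every type, $\xi>0$ on the admissible range. We have
\[
z\chi'=\beta-x\xi,\qquad z^2\chi''=-\frac{\beta}{1-x}.
\]
\begin{itemize}
\item For $\beta\ge0$, the function $\chi+m\log z$ is concave in $z$. This covers $M_t$.
\item The inequality $n\le d+ey$ is equivalent to $\chi-(d+ey)(1+z)/z\le0$. Suppose that $\beta\geq0$ and that $d+ey\ge0$ on $[0,L]$, as holds for all our lines. The inequality is trivial where $\xi<0$. Where $\xi\ge0$, the left side is concave in $\log z$, because its second derivative in $\log z$ is
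\[
-x\xi-\frac{\beta x}{1-x}-\frac1z\Bigl(d+e\Bigl(y-\frac z{1+z}\Bigr)\Bigr)\le0 .
\]
This covers $N_t$.
\item For $\beta\ge0$ we have $z^2n''\le\beta/4$, and $z^2y''\ge-0.54$. Hence $\mu\chi+\nu n+m\log z-ey$ is concave in $z$ whenever $(\mu-\nu/4)\beta+m\ge0.54e$. This covers all $J_t,J'_t$ except $J_\tP$. For $J_\tP$ we have $z\le1.8$, so $z^2$ times the second derivative is at most $0.24\cdot1.65-0.6+0.39\cdot0.42<0$.
\end{itemize}

Let $\Gamma_\tH(y)$ and $\Gamma_\tT(y)$, for $0\le y\le L$, be the minima of the seven lines $N(e)+ey$ given by the entries of Table~\ref{tab:N}. Children of types $\tH$ and $\tT$ satisfy $n_s\le\Gamma_\tH(y_s)$ and $n_s\le\Gamma_\tT(y_s)$, respectively. A child of type $\tD$, or an absent site, satisfies
\[
n_s\le\min\{0.365y_s,\ 0.3103,\ 0.6605-0.35y_s\}.
\]
Comparing at the four vertices of this polygon, we obtain
\begin{equation}\label{eq:spare}
n_s+0.016\le\Gamma_\tH(y_s),\qquad n_s+0.05\le\Gamma_\tT(y_s)\qquad\text{(type $\tD$, or absent site).}
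\end{equation}
This spare room will pay for the effect of an absent site on a neighboring branch.

It remains to combine the two arms. Let $\Gamma,\Gamma'$ be concave piecewise linear functions on intervals, and put $G(w)=\max\{\Gamma(y)+\Gamma'(y'):y+y'=w\}$. The graph of $G$ consists of the segments of the two graphs, joined in order of decreasing slope. Define
\[
\Pi_\beta(\Gamma,\Gamma')=\max_{w\ge0.18}\Bigl[\frac{G(w)}{1-e^{-w}}+\beta\log(e^w-1)\Bigr].
\]
Since $1+u=e^{y_a+y_b}$, the bounds $n_a\le\Gamma(y_a)$ and $n_b\le\Gamma'(y_b)$ imply
\begin{equation}\label{eq:split}
X^*+\beta\log R\le\Pi_\beta(\Gamma,\Gamma')+(n_c-\beta y_c).
\end{equation}

\begin{lemma}\label{lem:vertex}
If $G+\beta>0$, then the maximum defining $\Pi_\beta$ is attained at a breakpoint of $G$ or at an end of the range.
\end{lemma}

\begin{proof}
Consider a segment of slope $e_0$, and regard the bracket as a function of $\log u$, where $u=\exp(w)-1$. Its first derivative is $e_0-G/u+\beta$, and its second derivative is $G/u-e_0/(1+u)$. Where the first vanishes, the second equals $(G+\beta)/(1+u)>0$. So there is no interior maximum.
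\end{proof}

The hypothesis holds in all uses below. Evaluating at the breakpoints gives
\begin{equation}\label{eq:Pi}
\Pi_{0.4}(\Gamma_\tH,\Gamma_\tH)\le1.5603,\qquad\Pi_{0.4}(\Gamma_\tH,\Gamma_\tT)\le1.6017,\qquad\Pi_{0.4}(\Gamma_\tT,\Gamma_\tT)\le1.6428,
\end{equation}
with the maxima at $w\approx1.577$, $1.613$ and $1.648$.

\subsection{Types $\tS_j$, $\tD$, $\tU$, $\tB$ and $\tP$}

\paragraph{Type $\tS_j$.}
By Lemma~\ref{lem:types}, $F_c$ has type $\tS_k$, and at least $k$ of the forks $F_a,F_b$ have type $\tD$. Thus $n_c-0.4y_c\le N_\tS(0.4)+0.016k$. The coefficient of $n_a+n_b$ in \eqref{eq:X} exceeds $1$, so we may move each term $0.016$ to one of these arms, where \eqref{eq:spare} absorbs it. We then use $\Gamma_\tT$ on exposed sides and $\Gamma_\tH$ on the others. By \eqref{eq:split} and \eqref{eq:Pi}, $X+0.4\log R$ is at most $1.7777$, $1.8191$ and $1.8602$ for $j=0,1,2$, as required.

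\paragraph{Types $\tD$, $\tU$, $\tB$.}
Here $z_a=0$, so
\[
X^*+\beta\log R=(\chi_b+\beta\log z_b)+(n_c-\beta y_c).
\]
For $\tD$ and $\tU$, if $F_b$ has type $\tD$ then this is at most $M_\tD(0.5)+N_\tS(0.5)+0.016\le0.9308$. Otherwise $F_c$ has type $\tS$. The bound is then
\[
M_\tT(0.5)+N_\tS(0.5)\le1.0483\quad\text{for }\tD,\qquad M_\tH(0.5)+N_\tS(0.5)\le0.9919\quad\text{for }\tU .
\]
For $\tB$ the bound is $\max\{M_\tT(0.365),M_\tD(0.365)\}+N_\tD(0.365)\le0.8921$.

\paragraph{Type $\tP$.}
First let $\lambda=\Lambda$. Then $(y_a,n_a)=(L,0)$, and both $(y_b,n_b)$ and $(y_c,n_c)$ lie under $\Gamma_\tT$. With this single point in place of $\Gamma$, Lemma~\ref{lem:vertex} gives $\Pi_{-0.08}\le0.3713$, with the maximum at $y_b\approx0.639$. Also $\Gamma_\tT(y)+0.08y\le0.5032$. So the quantity $\phi=X^*-0.08\log R$ is at most $0.8745$ at $\lambda=\Lambda$.

Now let $\lambda$ vary in $[1,\Lambda]$, with the pairs $(R_s,\chi_s)$ fixed. We have $z_a=\lambda$, $\chi_a=0$ and $z_az_b/u\le\lambda/(2+\lambda)$. If $z_b>0$, the coefficient of $\chi_b$ in \eqref{eq:X} has logarithmic derivative, with respect to $\log\lambda$, equal to
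\[
\frac{z_a}{1+z_a}-\frac{z_az_b}u\ge\frac\lambda{(1+\lambda)(2+\lambda)}\ge0.155 .
\]
If $z_c>0$, the coefficient of $\chi_c$ has logarithmic derivative $1/(1+z_c)\ge0.27$. Also $d\log R/d\log\lambda\le1+z_az_b/u\le1.58$.

Whenever $\phi>0.878$, the bound $R\ge1/2$ gives $X^*>0.82$, and so
\[
\frac{d\phi}{d\log\lambda}\ge0.155\cdot0.82-0.08\cdot1.58>0 .
\]
If $\phi$ exceeded $0.878$ at some $\lambda$, it would therefore exceed $0.878$ at $\Lambda$. Hence $\phi\le0.878$ throughout, as required.

\subsection{Types $\tT$ and $\tH$}

Let $m=0.8$ for type $\tT$ and $m=0.6$ for type $\tH$. Let $X_a$ and $X_1$ be the absolute logarithmic derivatives of $R_a$ and $R_1$. By \eqref{eq:shared} and Section~\ref{sec:reduce},
\begin{equation}\label{eq:AC}
X_a\le A-m\log R_a,\qquad X_1\le C-0.6\log R_1,
\end{equation}
where, with $z_g,z_h$ computed at $\lambda=\Lambda$,
\[
A=(\chi_g+m\log z_g)+(n_h-my_h),\qquad C=(n_g-0.6y_g)+(\chi_h+0.6\log z_h).
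\]
If $g$ is absent, then $R_a=0$, the first inequality is not needed, and we set $A=-\infty$. Likewise $C=-\infty$ if $h$ is absent.

\paragraph{Step 1: $A$ and $C$ cannot both be large.}
The sum $A+\kappa C$ is a function of the data of $g$ plus a function of the data of $h$. These are bounded by $J(m,\kappa)$ and $J'(m,\kappa)$, respectively.

For type $\tT$ we claim that
\begin{equation}\label{eq:regT}
A\le0.9819,\qquad C\le1.1956,\qquad A+0.55C\le1.3282,\qquad A+0.8C\le1.5706 .
\end{equation}
Suppose first that $(F_g,F_h)$ have types $(\tH,\tS)$. Then the four quantities are at most $M_\tH(0.8)+N_\tS(0.8)$, $N_\tH(0.6)+M_\tS(0.6)$, and $J_\tH(0.8,\kappa)+J'_\tS(0.8,\kappa)$ for $\kappa=0.55,0.8$. This gives \eqref{eq:regT}.

Otherwise $F_g$ has type $\tD$, and $F_h$ has type $\tS$ or $\tS_1$. Then $A\le M_\tD(0.8)+0.016$. Since $n_g-0.6y_g\le0$, we have $C\le M_\tS(0.6)+0.05$, and for both values of $\kappa$,
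\[
A+\kappa C\le J_\tD(0.8,0.55)+0.016+0.05\kappa+J'_\tS(0.8,\kappa)\le0.8169+J'_\tS(0.8,\kappa).
\]
So \eqref{eq:regT} holds again.

For type $\tH$, the fork $F_g$ has type $\tB$ or $\tP$, and $F_h$ has type $\tS$. In the same way, Table~\ref{tab:M} gives
\begin{equation}\label{eq:regH}
A\le0.8433,\qquad C\le1.1388,\qquad A+0.65C\le1.2268 .
\end{equation}

Every point satisfying \eqref{eq:regT} is dominated, coordinate by coordinate, by a point of the polygonal path through
\[
(0.982,\,0.630),\qquad(0.795,\,0.970),\qquad(0.614,\,1.196).
\]
Every point satisfying \eqref{eq:regH} is dominated by a point of the segment from $(0.844,\,0.589)$ to $(0.487,\,1.139)$.

\paragraph{Step 2: reduction to five points.}
Fix the values $R_a,R_1,R_2,R_b$, and apply Section~\ref{sec:reduce} to the outer recurrence \eqref{eq:square}. By \eqref{eq:shared}, $\chi_c\le\chi_1+\chi_2$. Substituting this and \eqref{eq:AC} into \eqref{eq:X} bounds $X+\beta\log R$ by a nondecreasing affine function of $(A,C)$. It therefore suffices to bound this function at the five points above.

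\paragraph{Step 3: the five points.}
Let $(A,C)$ be one of these points. Since $R_a\le2.7$, we have $y_a\in[0.54,L]$. By \eqref{eq:AC}, the point $(y_a,n_a)$ lies under the curve \eqref{eq:curve} with constants $(A,m)$. It therefore lies under the minimum $\Gamma$ of the lines listed in Table~\ref{tab:corners}. These lines are verified exactly as the entries $N_t$ were.

For the branch through $c$, put $z_i=\Lambda/(1+R_i)$ for $i=1,2$. Let $M$ be the maximum of $\chi(z)+0.33\log z$ for the constants $(C,0.6)$. If $F_2$ has type $\tU$ and $c$ is present, then $z_1z_2=\Lambda z_c$ gives
\[
\chi_c\le E-0.33\log z_c,\qquad\text{where }E=M+0.6413-0.33\log\Lambda .
\]
Consequently, whether or not $c$ is present,
\[
n_c-\beta y_c\le K:=\sup_{z>0}\Bigl[\frac z{1+z}(E-0.33\log z)-\beta\log(1+z)\Bigr].
\]
The bracket is concave in $z/(1+z)$, and is maximal where $E-0.33\log z=(0.33+\beta)(1+z)$.

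If $F_2$ has type $\tD$ instead, then the bounds on $\chi_2$ and $n_c$ rise by at most $(1.049-0.992)\cdot0.73<0.05$. In that case $(-1,1)$ is absent, so $F_b$ has type $\tD$. We move the excess to $n_b$, where \eqref{eq:spare} absorbs it.

In all cases \eqref{eq:split} now gives
\[
X+\beta\log R\le\Pi_\beta(\Gamma,\Gamma_\tT)+K .
\]
Table~\ref{tab:corners} bounds the right side by $1.4644$ for type $\tT$ and by $1.3289$ for type $\tH$. These are less than $1.465-10^{-4}$ and $1.33-10^{-4}$, which completes the proof of Lemma~\ref{lem:con}.\qed

\begin{table}[ht]\centering\small
\begin{tabular}{|c|c|l|c|c|c|c|}\hline
type&$(A,C)$&lines defining $\Gamma$ on $[0.54,L]$&$\Pi_\beta$ ($w$)&$M$ ($z$)&$K$ ($z$)&$\Pi_\beta+K$\\\hline\hline
$\tT$&$(.982,.630)$&$.1403+.19y$, $.2587+.07y$,&1.0982&.5555&.3653&1.4635\\
&&$.3808-.05y$&(1.626)&(2.00)&(1.01)&\\\hline
$\tT$&$(.795,.970)$&$.0957+.19y$, $.2172+.07y$,&1.0470&.6560&.4174&1.4644\\
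&&$.3422-.05y$&(1.741)&(1.81)&(1.15)&\\\hline
$\tT$&$(.614,1.196)$&$.0550+.19y$, $.1794+.07y$,&1.0018&.7362&.4613&1.4631\\
&&$.3073-.05y$&(1.765)&(1.68)&(1.26)&\\\hline
$\tH$&$(.844,.589)$&$.29y$, $.0871+.19y$,&.8918&.5450&.4364&1.3282\\
&&$.2019+.07y$&(1.446)&(2.02)&(1.32)&\\\hline
$\tH$&$(.487,1.139)$&$.19y$, $.1217+.07y$&.7913&.7150&.5376&1.3289\\
&&&(1.115)&(1.71)&(1.63)&\\\hline
\end{tabular}
\caption{Upper bounds at the five points, with approximate maximizers in parentheses. Here $(m,\beta)=(0.8,0.1)$ for $\tT$ and $(m,\beta)=(0.6,0)$ for $\tH$.}\label{tab:corners}
\end{table}

\subsection{Comparison with previous approaches}

The contraction conditions of \cite{RSTVY,VVY} let the children of a node vary independently, and they gain accuracy by remembering more of the walk. The bound $2.48$ starts from $922$ types, and the bound $2.538$ needs a computer estimate of the growth rate of the tree. Here the memory is short, and the gain comes from constraints that link the children. Equation \eqref{eq:square} uses each of its three inputs once. The joint bounds in \eqref{eq:regT} and \eqref{eq:regH} prevent two branches from attaining their worst cases together. Inequality \eqref{eq:spare} charges one branch for a deletion that benefits another.

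\section{Proof that Contraction Implies SSM}\label{sec:ssm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v\in V$, and place $v$ at the origin. The odds that $v$ is occupied are
\[
\frac{\lambda}{(1+R)(1+R')}.
\]
Here $R$ is the value of the fork on $V\setminus\{v\}$, and $R'$ is the value of the fork on $V\setminus\{v,(1,0),(0,1)\}$ with coordinates rotated by $\pi$.

These two forks need not have a type, but at most three applications of \eqref{eq:square} lead to forks that do. After one application, $(0,-1)$ and $(-1,0)$ are absent. After a second, $F_c$ has a type $\tS_j$, while $F_a$ and $F_b$ have $(1,-1)$ and $(0,-2)$ absent as well. Applying \eqref{eq:square} to one of the latter gives forks of type $\tD$, of type $\tD$ or $\tT$, and of a type $\tS_j$. By \eqref{eq:X}, each application satisfies $\chi\le\chi_a+\chi_b+\chi_c$.

Starting from these at most $54$ typed forks, expand $N$ further generations using Lemma~\ref{lem:types}. Forks with both arms absent have value $0$ and are not expanded. Each generation moves the origin a distance at most $3$, and types depend only on sites within distance $5$ of the origin. So if $V_1$ and $V_2$ agree within distance $3N+20$ of $v$, they produce the same computation tree, with the same types and the same present sites. Only the nonzero values in the last generation can differ.

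Interpolate $\log R$ linearly between the two values at each such leaf, with parameter $\theta\in[0,1]$, and compute all other values by the recurrences. All values remain admissible. For nonzero admissible values of any type,
\[
0.4\le\alpha-\beta\log R\le3.1 .
\]
At the leaves, $X\le\log(20\cdot12.69)<6\le15(\alpha-\beta\log R)$. Put $\gamma=1-3\cdot10^{-5}$, so that $\alpha-\beta\log R-10^{-4}\le\gamma(\alpha-\beta\log R)$. Derivatives scale linearly under a rescaling of $\theta$, so Lemma~\ref{lem:con} and induction give
\[
X\le15\gamma^k(\alpha-\beta\log R)
\]
for every fork with $R>0$ that lies $k$ generations above the last one.

Integrating over $\theta$, the logarithms of the odds at $v$ in $V_1$ and in $V_2$ differ by at most $54\cdot15\cdot3.1\,\gamma^N$. This proves SSM for $1\le\lambda\le2.7$. Weitz's theorem covers $\lambda<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fptas}]
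Again we may assume $\lambda\ge1$. Truncate the same computation tree after $N$ generations, and give the value $1$, which is admissible for every type, to each leaf with an arm present. The interpolation above shows that the resulting estimate of the probability that $v$ is unoccupied has relative error $O(\gamma^N)$. Each node has at most four children, so $N=O(\log(|V|/\varepsilon))$ gives relative error at most $\varepsilon/(4|V|)$ in polynomial time. Deleting the vertices one at a time writes $1/Z(V)$ as a product of $|V|$ such probabilities.
\end{proof}

\section{Conclusions}

The rigorous range for the critical activity is now $2.7\le\lambda_c(\Z^2)\le5.3506$. Our bound remains well short of the predicted $3.796$. It also does not reach the values $3$ and $3.4$ beyond which, by \cite{VVY}, SSM fails on the tree of self-avoiding walks. The margins in Table~\ref{tab:corners} are small, so further progress by this method will need more types or more shared quantities. The counterexamples of \cite{VVY} delete vertices of the tree independently in different branches, which is the freedom that our argument restricts. It would be interesting to know whether enforcing consistency on larger blocks can carry the lower bound past $3.4$.

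\end{document}
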